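# Projection constants in C\*-algebras and in $B(H)$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how well a finite dimensional normed space can be complemented in a C\*-algebra, and we answer two questions raised by Pisier in 1992. For a space with a symmetric basis we compute the best constant up to a universal factor, and we show that $B(H)$ does as well as any C\*-algebra. For $\ell_q^n$, $q\ge2$, the constant is of order $n^{(q-2)/q^2}$. For unconditional bases the reduction to $B(H)$ is false: we construct $n$-dimensional spaces whose projection constant in a suitable finite von Neumann algebra is $n^c$ times smaller than that of any copy in $B(H)$. We also show that the best constant in $B(H)$ cannot be computed, even up to a factor $n^{o(1)}$. These last two results use the theorem MIP\* = RE.

## 1.

All normed spaces are complex. For a finite dimensional space $X$ we put
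$$\gamma(X)=\inf\|\alpha\|\,\|\beta\|,$$
the infimum being over all C\*-algebras $A$ and all linear maps $\alpha:X\to A$, $\beta:A\to X$ with $\beta\alpha=\mathrm{id}_X$. We define $\gamma_B(X)$ in the same way, allowing only $A=B(H)$. Thus $\gamma(X)\le\gamma_B(X)\le(\dim X)^{1/2}$.

These numbers are also the infima of the projection constants of the isometric copies of $X$ in C\*-algebras, respectively in $B(H)$. Indeed, if $\|\alpha\|=1$, we may replace $\alpha$ by its direct sum with an isometric embedding into $\ell_\infty$, and compose $\beta$ with the compression to the first summand.

In [P], Pisier bounds $\gamma(X)$ from below in terms of cotype. He asks for the best possible estimate, in particular for $\ell_q^n$, and whether such questions can be reduced to $B(H)$. This section treats symmetric bases. The general case is the subject of Sections 2 and 3.

We write $S_1^N$ for the $N\times N$ matrices with the trace norm, and we record two standard facts.

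**(a)** *If $\mathrm{id}_X=\beta\alpha$ through a quotient of a product $B=\prod_kB_k$ of finite dimensional C\*-algebras, then $\gamma_B(X)\le\|\alpha\|\|\beta\|$.*

Let $\alpha_0:X\to B$ be a linear lifting of $\alpha$ and $(u_\nu)$ an approximate unit of the ideal. Then $\|\alpha_0(v)(1-u_\nu)\|\to\|\alpha(v)\|$, uniformly on the unit ball by compactness. So $\alpha$ has liftings of norm arbitrarily close to $\|\alpha\|$. Finally, $B$ is the range of a norm one projection on some $B(H)$.

**(b)** *If $\kappa>\gamma_B(X)$, there is a linear map $T:X^*\to S_1^N$, for some $N$, with $\kappa^{-1}\|c\|\le\|Tc\|_1\le\|c\|$.*

This follows from local reflexivity, since $\beta^*$ embeds $X^*$ into the bidual of the trace class.

The next lemma is a dual form of the noncommutative Rosenthal inequality in $L_1$ (compare Junge [J]). We prove it by the truncation method of Haagerup and Musat [HM].

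**Lemma 1:** *Let $\varepsilon_1,\dots,\varepsilon_n$ be uniform random signs and $\omega_1,\dots,\omega_n$ finitely valued random variables, all $2n$ being independent. Let $Y_i=\varepsilon_iy_i(\omega_i)$, where $y_i$ takes values in a C\*-algebra $A$, and put*
$$[Y]=\max\Big\{\max_i\|Y_i\|_\infty,\ \Big\|\sum\mathbb E\,Y_i^*Y_i\Big\|^{1/2},\ \Big\|\sum\mathbb E\,Y_iY_i^*\Big\|^{1/2}\Big\}.$$
*Then there is an $A$-valued random variable $Z$ with $\|Z\|_\infty\le2[Y]$ and $\mathbb E(Z\mid\varepsilon_i,\omega_i)=Y_i$ for every $i$.*

Proof: Passing to off-diagonal $2\times2$ matrices, we may assume that the $Y_i$ are self-adjoint and $[Y]\le1$. For $S=\sum Y_i$ we have
$$\mathbb E S^4=\sum_i\mathbb EY_i^4+\sum_{i\ne j}\mathbb EY_i^2Y_j^2+\sum_{i\ne j}\mathbb EY_iY_j^2Y_i+\sum_{i\ne j}\mathbb E(Y_iY_j)^2.$$
Each of the first three sums is at most $1$. The fourth is at most the third, because $u^2+u^{*2}\le uu^*+u^*u$. Hence $\mathbb ES^4\le4$.

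Let $\chi(t)=\max(-1,\min(t,1))$ and $W=S-\chi(S)$, so that $|W|\le S^2/4$. Put $Y_i'=\mathbb E(W\mid\varepsilon_i,\omega_i)$. Since $W$ changes sign when all the signs are reversed, $Y_i'$ has the form $\varepsilon_iy_i'(\omega_i)$. Moreover
$$\pm Y_i'\le\tfrac14\mathbb E(S^2\mid\varepsilon_i,\omega_i)\le\tfrac12,\qquad \sum\mathbb EY_i'^2\le\mathbb EW^2\le\tfrac1{16}\mathbb ES^4\le\tfrac14,$$
the second estimate by Bessel's inequality. Thus $[Y']\le1/2$, while $\|\chi(S)\|\le1$ and $\mathbb E(\chi(S)\mid\varepsilon_i,\omega_i)=Y_i-Y_i'$. We repeat with $Y'$ and sum the geometric series. ∎

In particular, testing against norming elements, we get for $h_1,\dots,h_J\in S_1^N$ and independent signs $\theta_j$
$$\sum_j\|h_j\|_1\le2\sqrt J\ \mathbb E\Big\|\sum_j\theta_jh_j\Big\|_1.\tag{1}$$

For $0\le\delta\le1$, let $R_\delta^n$ be $\mathbb C^n$ with the norm
$$\|a\|_\delta=\max\{\|a\|_\infty,\ \delta^{1/2}\|a\|_2\}.$$
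For $\delta\le1/n$ this is $\ell_\infty^n$. These are the case $p=\infty$ of Rosenthal's spaces [R]. The inequalities behind the next proposition are known ([V], [HP], [JPX]).

**Proposition 1:** $\gamma_B(R_\delta^n)\le4$.

Proof: We may assume $\delta>0$. Let $u_1,\dots,u_n$ be the canonical generators of the free group von Neumann algebra, acting on $\ell_2(F_n)$. Let $p_i$ be a spectral projection of $u_i$ of trace $\delta$. Let $r_i$ be the projection onto the span of the reduced words that begin with a nonzero power of the $i$-th generator.

The $r_i$ are mutually orthogonal and $(1-r_i)p_i(1-r_i)=\delta(1-r_i)$. So $\|p_i\xi\|^2\le2\|r_i\xi\|^2+2\delta\|\xi\|^2$, whence $\|\sum|a_i|^2p_i\|\le4\|a\|_\delta^2$. By [HP, Proposition 1.1],
$$\Big\|\sum x_i\otimes u_i\Big\|\le2\max\Big\{\Big\|\sum x_i^*x_i\Big\|^{1/2},\Big\|\sum x_ix_i^*\Big\|^{1/2}\Big\}$$
for all operators $x_i$. Hence $\alpha(a)=\sum a_ip_i\otimes u_i$ satisfies $\|\alpha(a)\|\le4\|a\|_\delta$.

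Since $F_n\times F_n$ is residually finite, its von Neumann algebra embeds, preserving the trace $\tau$, in a tracial ultraproduct of matrix algebras. On that ultraproduct put $\beta(z)_i=\delta^{-1}\tau(z(p_i\otimes u_i)^*)$. Then $\beta\alpha=\mathrm{id}$ and $|\beta(z)_i|\le\|z\|$. Bessel's inequality gives $\delta\sum|\beta(z)_i|^2\le\|z\|^2$. We conclude by (a). ∎

Now let $X$ be $\mathbb C^n$ with a symmetric norm, that is, one invariant under permutations and unimodular multipliers. We normalize it so that the unit vectors $\mathbf e_i$ have norm one, and put
$$D(X)=\min_{0\le\delta\le1}\|\mathrm{id}:X\to R^n_\delta\|\ \|\mathrm{id}:R_\delta^n\to X\|.$$

**Theorem 1:** *For every such $X$,*
$$\tfrac1{10}D(X)\le\gamma(X)\le\gamma_B(X)\le4D(X).$$

Proof: The last inequality follows from Proposition 1. For the first, let $\mathrm{id}_X=\beta\alpha$ through $A$, with $\|\alpha\|=1$. Put $x_i=\alpha(\mathbf e_i)$ and
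$$\delta=\frac1n\max\Big\{\Big\|\sum x_i^*x_i\Big\|,\Big\|\sum x_ix_i^*\Big\|\Big\}\le1.$$
Averaging $\alpha(a)^*\alpha(a)$ and $\alpha(a)\alpha(a)^*$ over permutations and sign changes of $a$ gives $\|a\|_\delta\le\|a\|_X$. It remains to show that $\|a\|_X\le10\|\beta\|\|a\|_\delta$.

Choose $c$ of norm one in $X^*$ with $\sum c_ja_j=\|a\|_X$. Reordering, assume $|c_1|\ge|c_2|\ge\cdots$. Let $\omega_1,\dots,\omega_n$ be independent and uniform in $\{1,\dots,n\}$. We claim that
$$\mathbb E\|(c_{\omega_i})_{i\le n}\|_{X^*}\le5.\tag{2}$$
Let $N_k=\#\{i:\omega_i\le k\}$ and $M=\max_k\lceil N_k/k\rceil$. The $l$-th largest of the numbers $|c_{\omega_i}|$ is at most $|c_{\lceil l/M\rceil}|$, so the norm in (2) is at most $M$. Since $\mathbb E2^{N_k}\le e^k$, we have for integers $r\ge3$
$$\mathbb P(M>r)\le\sum_{k\ge1}(e2^{-r})^k\le5\cdot2^{-r}.$$
Hence $\mathbb EM\le5$, which proves (2).

Apply Lemma 1 to $Y_i=\varepsilon_ia_{\omega_i}x_i$, for which $[Y]\le\|a\|_\delta$. With $f_i=\beta^*(\mathbf e_i^*)$, we have $f_i(x_i)=1$, and so
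$$\|a\|_X=\sum_i\mathbb E\,c_{\omega_i}a_{\omega_i}=\mathbb E\Big(\sum_i\varepsilon_ic_{\omega_i}f_i\Big)(Z)\le5\|\beta\|\cdot2\|a\|_\delta.\qquad∎$$

Thus the symmetric spaces that are uniformly complemented in C\*-algebras are, up to uniform isomorphism, exactly the $R^n_\delta$. This parallels the description in [JMST] of the symmetric subspaces of $L_p$, $p>2$.

**Corollary:** *For $2\le q<\infty$,*
$$\tfrac1{15}\,n^{(q-2)/q^2}\le\gamma(\ell_q^n)\le\gamma_B(\ell_q^n)\le4\,n^{(q-2)/q^2}.$$
*For $1\le q\le2$ the same bounds hold with $n^{1/q-1/2}$.*

Proof: Let $1/n\le\delta\le1$. For $q\ge2$, the norm of $\mathrm{id}:\ell_q^n\to R_\delta^n$ is $\max\{1,\delta^{1/2}n^{1/2-1/q}\}$. The norm of its inverse is at most $\delta^{-1/q}$ by Hölder's inequality. It is at least $(2\delta)^{-1/q}$, as one sees on a vector with $\lfloor1/\delta\rfloor$ coordinates equal to one. The product of the first norm with $\delta^{-1/q}$ is least at $\delta=n^{2/q-1}$, where it equals $n^{(q-2)/q^2}$.

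For $q\le2$ the first norm is $1$, and the second is at least $n^{1/q-1/2}$, with equality at $\delta=1$. ∎

The cotype estimate of [P] gives the same power of $n$ as a lower bound. It is therefore sharp for $\ell_q^n$.

## 2.

If we keep the invariance under unimodular multipliers but give up the permutations, the reduction to $B(H)$ breaks down.

**Theorem 2:** *There is $c>0$ such that, for every large $n$, some $n$-dimensional space $X$ with a 1-unconditional basis satisfies*
$$\gamma_B(X)\ge n^c\,\gamma(X).$$

In the next statement a norm is given by a semialgebraic description of its unit ball, with rational coefficients.

**Theorem 3:** *Let $K:\mathbb N\to\mathbb Q\cap[1,\infty)$ be computable, with $K(n)=n^{o(1)}$. There is no algorithm which, given $X=\mathbb C^n$ with a 1-unconditional norm, returns a rational $r$ with $r\le\gamma_B(X)\le K(n)r$.*

Kirchberg [K] proved that Connes' embedding problem is equivalent to the finite representability of all von Neumann algebra preduals in the trace class. The negative solution in [JNVWY] thus gives an almost isometric obstruction for subspaces of preduals. Here we need an obstruction that survives large distortions, that involves only unconditional norms, and that applies to the identity of a single space. We build the spaces in this section and finish both proofs in the next.

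A *system* $G$ (a projection game, in the language of [DSV]) consists of:

- a finite bipartite graph with vertex sets $\mathcal X,\mathcal Y$ and edge set $\mathcal E$, where multiple edges are allowed and no vertex is isolated;
- finite nonempty sets $A_x$ ($x\in\mathcal X$) and $B_y$ ($y\in\mathcal Y$);
- for each edge $e$, with ends $x(e)$ and $y(e)$, a map $\pi_e:A_{x(e)}\to B_{y(e)}$.

We denote by $\mathbb E_e$ the uniform average over the edges. Under this sign, $x$ and $y$ stand for $x(e)$ and $y(e)$. Products of systems are defined by taking Cartesian products of all the data.

A *model* of $G$ is a von Neumann algebra $M$ with a faithful normal tracial state $\tau$, together with projections $P_{xa},P'_{yb}\in M$ such that
$$\sum_aP_{xa}=1,\qquad P'_{y(e)b}=\sum_{a:\,\pi_e(a)=b}P_{x(e)a}\quad\text{for all }e,b.$$
It is *matricial* if $M$ is a tracial ultraproduct of matrix algebras. Tensor powers of a (matricial) model of $G$ give (matricial) models of the powers $G^k$.

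Given positive matrices $\xi_{xa}$ of a common size, put
$$\xi_x=\sum_a\xi_{xa},\qquad\zeta_{eb}=\sum_{a:\,\pi_e(a)=b}\xi_{x(e)a},$$
and let $\eta_{yb}$ be the average of $\zeta_{eb}$ over the edges with $y(e)=y$. We define $\lambda(G)$ as the least constant such that
$$\mathbb E_e\sum_b\|\eta_{yb}\|_2^2\le\lambda(G)^2\ \mathbb E_e\|\xi_x\|_2^2\tag{3}$$
for all such families, of all sizes. Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\langle\cdot,\cdot\rangle$ will denote its inner product. This is a variant of the relaxed value of Dinur, Steurer and Vidick ([DS], [DSV]), and the following observation is theirs.

**Lemma 2:** $\lambda(G\times G')\le\lambda(G)\lambda(G')$.

Proof: For fixed $(y',b')$, apply (3) for $G$ to the family obtained by summing over $\pi_{e'}(a')=b'$ and averaging over the edges $e'$ at $y'$. Sum over $b'$ and average over $y'$. Then, for fixed $x$, apply (3) for $G'$ to the family $\sum_a\xi_{(x,x')(a,a')}$. ∎

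Put $S_{yb}=\{(x(e),a):y(e)=y,\ \pi_e(a)=b\}$. A *weight* on $G$ is a family of numbers $t_{xa}\ge0$, $s_{yb}>0$ such that, for all $x,y,b$,
$$\tfrac12\le\sum_at_{xa}\le1,\qquad\sum_bs_{yb}\le2,\qquad\sum_{a:\,(x,a)\in S_{yb}}t_{xa}\le s_{yb}.\tag{4}$$
Once a weight is fixed, we let $I$ be the set of pairs $i=(x,a)$ with $t_i>0$, and all sums over such pairs are restricted to $I$.

The main step is the following inequality in the trace class.

**Proposition 2:** *Let $(t,s)$ be a weight on $G$. Let $g_i\in S_1^N$ ($i\in I$) satisfy $\|g_i\|_1\le t_i$ and*
$$\Big\|\sum_{i\in S_{yb}}c_ig_i\Big\|_1\le\Big(s_{yb}\sum_{i\in S_{yb}}t_i|c_i|^2\Big)^{1/2}\tag{5}$$
*for all $y,b$ and all scalars $c_i$. Then, for independent signs $\varepsilon_a$,*
$$\mathbb E_e\,\mathbb E_\varepsilon\Big\|\sum_a\varepsilon_ag_{xa}\Big\|_1\le7\,\lambda(G)^{1/6}.$$

Proof: We extract one family of positive matrices from the hypothesis (5) and another from the left side of the conclusion. Then we show that the two families overlap, which is limited by (3).

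*First step.* By (5), the map $z\mapsto(t_i^{-1/2}\mathrm{Tr}(g_i^*z))_{i\in S_{yb}}$ from $M_N$ to Hilbert space has norm at most $s_{yb}^{1/2}$. By the noncommutative little Grothendieck theorem [H], for any bounded map $u$ from a C\*-algebra to a Hilbert space there are states $\varphi,\psi$ with
$$\|u(z)\|^2\le\|u\|^2(\varphi(z^*z)+\psi(zz^*)).$$
So there is $\sigma_{yb}\ge0$ with $\mathrm{Tr}\,\sigma_{yb}=2s_{yb}$ such that, for each $i\in S_{yb}$,
$$|\mathrm{Tr}(g_i^*z)|^2\le t_i\big(\|\sigma_{yb}^{1/2}z\|_2^2+\|z\sigma_{yb}^{1/2}\|_2^2\big).$$
By Hilbert space duality, there are matrices $u,v$, depending on $i,y,b$, with
$$g_i=\sigma_{yb}^{1/2}u+v\,\sigma_{yb}^{1/2},\qquad\|u\|_2^2+\|v\|_2^2\le t_i.\tag{6}$$

*Second step.* Let $\Lambda$ be the quantity to be estimated. For each $x$ and $\varepsilon$ choose a unitary $U_x(\varepsilon)$ with $\mathrm{Tr}(U_x(\varepsilon)^*\sum_a\varepsilon_ag_{xa})=\|\sum_a\varepsilon_ag_{xa}\|_1$. Put $z_{xa}=\mathbb E_\varepsilon\varepsilon_aU_x(\varepsilon)$. Then $\Lambda=\mathbb E_e\sum_a\mathrm{Tr}(z_{xa}^*g_{xa})$, and Bessel's inequality gives
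$$\sum_az_{xa}z_{xa}^*\le1,\qquad\sum_az_{xa}^*z_{xa}\le1.\tag{7}$$
Put
$$w_i=z_i^*g_iz_i^*,\qquad m_i=\|w_i\|_1,\qquad m=\mathbb E_e\sum_am_{xa}.$$
We have $(z_i^*g_i)^2=w_ig_i$. Write $s_l(\cdot)$ for singular values. The inequalities of Weyl and Horn (see [B]) give
$$|\mathrm{Tr}(z_i^*g_i)|\le\sum_ls_l(w_ig_i)^{1/2}\le\sum_l\big(s_l(w_i)s_l(g_i)\big)^{1/2}\le(m_it_i)^{1/2}.$$
By (4) and Cauchy–Schwarz, $\Lambda\le m^{1/2}$. We may assume $m>0$.

*Third step.* Let $n_r(h)$ be the number of singular values of $h$ that exceed $r$. We use the standard rules
$$n_{r+r'}(h+h')\le n_r(h)+n_{r'}(h'),\qquad n_{rr'}(hh')\le n_r(h)+n_{r'}(h'),\qquad n_r(h)\le r^{-2}\|h\|_2^2,$$
together with
$$\int_0^\infty n_r(h)\,dr=\|h\|_1,\qquad\int_0^\infty n_{\sqrt r}(h)\,dr=\|h\|_2^2.$$

For $r>0$, let $p_i(r)$ and $p_i'(r)$ be the projections onto the left and right singular vectors of $w_i$ whose singular values exceed $r$. Put
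$$V_i(r)=p_i(r)z_i^*,\qquad V_i'(r)=z_i^*p_i'(r),\qquad\xi_i(r)=V_i(r)^*V_i(r)+V_i'(r)V_i'(r)^*,$$
and $\xi_i=0$ for $i\notin I$. By (7), $0\le\xi_x(r)\le2$. Also $\mathrm{Tr}\,\xi_i(r)\le2n_r(w_i)$. Hence
$$\mathbb E_e\int_0^\infty\|\xi_x(r)\|_2^2\,dr\le4m.\tag{8}$$

Fix $\rho,R>0$, and let $q_{yb}(r)$ be the spectral projection of $\sigma_{yb}$ for the interval $(\rho r,\infty)$. Then, for every $y$,
$$\sum_b\int_0^\infty\|q_{yb}(r)\|_2^2\,dr=\rho^{-1}\sum_b\mathrm{Tr}\,\sigma_{yb}\le4/\rho.\tag{9}$$

Let $i\in S_{yb}$. Dropping the indices and the variable $r$, we have $n_r(w)=n_r(VgV')$, and by (6)
$$VgV'=Vq^\perp\sigma^{1/2}u\,q^\perp V'+Vq^\perp v\,\sigma^{1/2}q^\perp V'+(Vq)\,g\,V'+Vq^\perp g\,(qV').$$
We estimate $n_{r/4}$ of each of the four terms. Since $\|q^\perp\sigma^{1/2}\|\le(\rho r)^{1/2}$, the first two contribute at most $n_{r'}(u)+n_{r'}(v)$, where $r'=(r/16\rho)^{1/2}$. The third contributes at most
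$$n_{1/(4R)}(Vq)+n_{Rr}(g)\le16R^2\|Vq\|_2^2+n_{Rr}(g).$$
The fourth has the same bound, with $qV'$ in place of $Vq$. Since $\|Vq\|_2^2+\|qV'\|_2^2=\langle\xi_i,q_{yb}\rangle$, integration in $r$ yields
$$m_i\le16\rho\,t_i+\frac{2t_i}R+16R^2\int_0^\infty\langle\xi_i(r),q_{yb}(r)\rangle\,dr.$$

For each edge $e$ we use this with $i=(x(e),a)$, $y=y(e)$ and $b=\pi_e(a)$. We sum over $a$ and average over $e$. The integrands add up to $\mathbb E_e\sum_b\langle\eta_{yb}(r),q_{yb}(r)\rangle$. So Cauchy–Schwarz, (3), (8) and (9) give
$$m\le16\rho+\frac2R+64R^2\lambda(G)(m/\rho)^{1/2}.$$
With $\rho=m/64$ and $R=8/m$ this becomes $m^3\le2^{16}\lambda(G)$. Therefore $\Lambda\le2^{8/3}\lambda(G)^{1/6}\le7\lambda(G)^{1/6}$. ∎

We can now define the spaces. Fix a weight on $G$, and put $L=|\mathcal X|$ and $J=L^2$. For $v=(v_{ij})\in\mathbb C^{I}\otimes\mathbb C^J$, write $v_i$ for the vector $(v_{ij})_{j\le J}$, and set
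$$|v|_0=\max\Big\{\max_i\|v_i\|_2,\ \max_{y,b}\Big(s_{yb}^{-1}\sum_{i\in S_{yb}}t_i\|v_i\|_2^2\Big)^{1/2}\Big\},$$
$$|v|_1=\sum_{j}\sum_x\max_a|v_{(x,a)j}|.$$
We denote by $X(G,t,s)$ the space $\mathbb C^I\otimes\mathbb C^J$ with the norm
$$\|v\|=\inf\{L|v'|_0+|v''|_1:\ v=v'+v''\}.$$
Its canonical basis is 1-unconditional.

**Proposition 3:** *Let $X=X(G,t,s)$.*

*(i) We always have $\gamma_B(X)\ge\frac1{28}L\,\lambda(G)^{-1/6}$.*

*(ii) If $G$ has a model with $t_{xa}\le\tau(P_{xa})$ and $s_{yb}\ge\tau(P'_{yb})$ for all indices, then $\gamma(X)\le L$. If that model is matricial, then $\gamma_B(X)\le L$.*

Proof: (i) The dual norm is
$$\|c\|_*=\max\Big\{L^{-1}|c|_0^*,\ \max_{x,j}\sum_a|c_{(x,a)j}|\Big\}.$$
Let $\theta\in\{-1,1\}^J$, so that $\|\theta\|_2=L$. Then $\|\mathbf e_i\otimes\theta\|_*\le1$, and
$$\Big\|\sum_{i\in S_{yb}}c_it_i\,\mathbf e_i\otimes\theta\Big\|_*\le\Big(s_{yb}\sum_{i\in S_{yb}}t_i|c_i|^2\Big)^{1/2}.$$
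Indeed, both terms of the dual norm are estimated by Cauchy–Schwarz, the second with the help of the last condition in (4).

Let $\kappa>\gamma_B(X)$ and take $T$ as in (b). The block diagonal matrices
$$g_i=\bigoplus_\theta2^{-J}\,t_i\,T(\mathbf e_i\otimes\theta)$$
then satisfy the hypotheses of Proposition 2.

On the other hand, fix $x$ and signs $\varepsilon_a$, and put $d=\sum_a\varepsilon_at_{xa}\mathbf e_{xa}$. For each $j$ we have $\|d\otimes\mathbf e_j\|_*\ge1/2$. So by (1),
$$\Big\|\sum_a\varepsilon_ag_{xa}\Big\|_1=\mathbb E_\theta\Big\|\sum_j\theta_jT(d\otimes\mathbf e_j)\Big\|_1\ge\frac1{2L}\cdot\frac{J}{2\kappa}=\frac L{4\kappa}.$$
Thus $L/(4\kappa)\le7\lambda(G)^{1/6}$.

(ii) Let $A$ be the algebra of functions from $\{-1,1\}^I$ to $M\otimes M_J$. Denote the coordinate functions by $\varepsilon_i$ and the matrix units by $E_{jk}$. For $z\in A$, let $z_{j1}$ be the entries of its first column. Put
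$$\alpha(v)=\sum_{i,j}v_{ij}\,\varepsilon_iP_i\otimes E_{j1},\qquad\beta(z)_{ij}=\frac{\mathbb E\,\varepsilon_i\,\tau(z_{j1}P_i)}{\tau(P_i)}.$$
Clearly $\beta\alpha=\mathrm{id}$.

For fixed $x$ the $P_{xa}$ are mutually orthogonal, so the terms of $\alpha(v)$ with this $x$ have a sum of norm at most $\max_a\|v_{(x,a)}\|_2$. Hence $\|\alpha(v)\|\le L|v|_0$. The same argument, applied to each $j$ separately, gives $\|\alpha(v)\|\le|v|_1$. So $\|\alpha\|\le1$.

Suppose that $S\subset I$ and that $P$ is a projection with $P_i\le P$ for all $i\in S$. The elements $\varepsilon_iP_i$ are orthogonal in $L_2$, so Bessel's inequality gives
$$\sum_{i\in S}\tau(P_i)\|\beta(z)_i\|_2^2\le\sum_j\mathbb E\,\tau(Pz_{j1}^*z_{j1}P)\le\tau(P)\|z\|^2.$$
We use this with $S=\{i\}$, $P=P_i$, and with $S=S_{yb}\cap I$, $P=P'_{yb}$. It follows that $|\beta(z)|_0\le\|z\|$, so $\|\beta\|\le L$. If the model is matricial, (a) applies to $A$. ∎

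Let $\Delta$ be twice the largest cardinality of the sets $A_x$, $B_y$. We call a weight *rounded* if all its values are multiples of $1/\Delta$. There are finitely many rounded weights. Every model provides one that satisfies the hypothesis of (ii), namely
$$t_{xa}=\lfloor\Delta\tau(P_{xa})\rfloor/\Delta,\qquad s_{yb}=(\lfloor\Delta\tau(P'_{yb})\rfloor+1)/\Delta.\tag{10}$$

## 3.

It remains to find suitable systems. We use the theorem of Ji, Natarajan, Vidick, Wright and Yuen [JNVWY], in the synchronous form recorded in [GH, Section 3]. In the statement below, $\Phi$ is the set of losing outcomes on question pairs of positive probability. The passage from synchronous value one to projections in an ultraproduct is [KPS, Theorem 3.6].

**Theorem (MIP\* = RE):** *There is an algorithm that associates with each Turing machine finite sets $Q$, $O$ and $\Phi\subset(Q\times O)^2$ with the following properties.*

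*(i) If the machine halts, there are projections $P_{qo}$ in a tracial ultraproduct of matrix algebras such that $\sum_oP_{qo}=1$ for all $q$, and $P_{y_1}P_{y_2}=0$ for all $(y_1,y_2)\in\Phi$.*

*(ii) If the machine does not halt, then*
$$\sum_{(y_1,y_2)\in\Phi}\langle(E_{y_1}\otimes F_{y_2})\psi,\psi\rangle\ge\tfrac12$$
*for every unit vector $\psi\in\mathbb C^N\otimes\mathbb C^N$ and all positive $N\times N$ matrices $E_{qo},F_{qo}$ with $\sum_oE_{qo}=\sum_oF_{qo}=1$ for each $q$.*

We turn these data into a system $G$ as follows.

- Let $\mathcal X$ be the disjoint union of $Q$ and $\Phi$, with $A_q=O$ and $A_\varphi=\{0,1,2\}$.
- Let $\mathcal Y=(Q\times O)\cup\{*\}$, with $B_{(q,o)}=\{0,1\}$ and $B_*$ a single point.
- Join $q$ to each $(q,o)$, the map of this edge being the indicator function of $o$.
- Join $\varphi=(y_1,y_2)$ to $y_l$ for $l=1,2$, the map being the indicator function of $l$.
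- Join every element of $\mathcal X$ to $*$.

**Proposition 4:** *If the machine halts, $G$ has a matricial model. If it does not halt, then $\lambda(G)^2\le1-c_0|\mathcal E|^{-5}$, where $c_0>0$ is a universal rational constant.*

Proof: In the first case we keep the $P_{qo}$. For $\varphi=(y_1,y_2)$ we put $P_{\varphi l}=P_{y_l}$ for $l=1,2$, and $P_{\varphi0}=1-P_{y_1}-P_{y_2}$. This defines a model.

In the second case, let $(\xi_{xa})$ be a positive family with $\mathbb E_e\|\xi_x\|_2^2=1$, and write the left side of (3) as $1-\delta$. Then
$$\delta=\mathbb E_e\sum_b\|\zeta_{eb}-\eta_{yb}\|_2^2+\mathbb E_e\sum_{b\ne b'}\langle\zeta_{eb},\zeta_{eb'}\rangle,$$
and all the terms are nonnegative. With $\epsilon=(\delta|\mathcal E|)^{1/2}$ we get, for every edge,
$$\|\zeta_{eb}-\eta_{y(e)b}\|_2\le\epsilon,\qquad\langle\zeta_{eb},\zeta_{eb'}\rangle\le\epsilon^2\quad(b\ne b').$$
We may assume $\epsilon\le1/2$. Below, $C$ denotes various universal constants.

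Let $\eta$ be the matrix attached to the vertex $*$. Then $\|\xi_x-\eta\|_2\le\epsilon$ for every $x$. Hence $1/2\le\|\eta\|_2\le3/2$, and all the $\xi_{xa}$ have Hilbert–Schmidt norm at most $2$.

For $y=(q,o)$ write $\xi_y=\xi_{qo}$. If $\varphi=(y_1,y_2)\in\Phi$, then $\|\xi_{\varphi l}-\xi_{y_l}\|_2\le2\epsilon$ for $l=1,2$, and $\langle\xi_{\varphi1},\xi_{\varphi2}\rangle\le\epsilon^2$. Therefore $\langle\xi_{y_1},\xi_{y_2}\rangle\le C\epsilon$.

We can write $\xi_{qo}=\xi_q^{1/2}E_{qo}\xi_q^{1/2}$ with $E_{qo}\ge0$ and $\sum_oE_{qo}=1$. For positive matrices, the Schatten norms satisfy $\|\xi^{1/2}-\eta^{1/2}\|_4\le\|\xi-\eta\|_2^{1/2}$ (see [B, Section X.1]). Hölder's inequality then gives
$$\|\eta^{1/2}E_y\eta^{1/2}-\xi_y\|_2\le C\epsilon^{1/2}.$$
Consequently $\mathrm{Tr}(\eta E_{y_1}\eta E_{y_2})\le C\epsilon^{1/2}$ for $(y_1,y_2)\in\Phi$.

Now view $\psi=\eta/\|\eta\|_2$ as a vector of $\mathbb C^N\otimes\mathbb C^N$, and let $F_y$ be the transpose of $E_y$. Part (ii) of the theorem gives $1/2\le C|\Phi|\epsilon^{1/2}$. Since $|\Phi|\le|\mathcal E|$, we obtain $\delta\ge c_0|\mathcal E|^{-5}$. ∎

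Proof of Theorem 2: We first show that some system $G$ has a model and satisfies $\lambda(G)<1$. This is a standard computability argument (compare [JNVWY], [GH]).

Let $\Gamma$ be the free product of cyclic groups of orders $|A_x|$, $x\in\mathcal X$. Let $P_{xa}$ be the minimal projections in the group algebra of the $x$-th factor. Consider the finitely many elements
$$d=\sum_{\pi_e(a)=b}P_{x(e)a}-\sum_{\pi_{e'}(a)=b}P_{x(e')a},\qquad y(e)=y(e').$$
By the GNS construction, $G$ has a model exactly when there is a conjugation invariant positive definite function $\phi$ on $\Gamma$ with $\phi(1)=1$ and $\phi(d^*d)=0$ for all these $d$.

This is an effectively listed family of closed semialgebraic conditions on the values of $\phi$, which lie in the unit disc. By compactness, it has no solution exactly when some finite subfamily has none, and that is decidable by Tarski's theorem. So the systems without a model form a recursively enumerable set. The non-halting machines do not. By Proposition 4, the system $G$ of some non-halting machine must therefore have a model, and it satisfies $\lambda(G)<1$.

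Give $G^k$ the weight (10) of the $k$-th tensor power of this model, and let $X_k$ be the corresponding space. We have $\dim X_k\le C^k$, where $C$ depends only on $G$. By Lemma 2 and Proposition 3,
$$\gamma(X_k)\le|\mathcal X|^k,\qquad\gamma_B(X_k)\ge\tfrac1{28}|\mathcal X|^k\,\lambda(G)^{-k/6}.$$
Given $n$, take the largest $k$ with $C^k\le n$, and let $X=X_k\oplus_\infty\ell_\infty^{\,n-\dim X_k}$. Then $X$ satisfies the same two estimates. The theorem follows for any $c<\log(1/\lambda(G))/(6\log C)$. ∎

Proof of Theorem 3: Suppose that such an algorithm exists. Given a Turing machine, construct $G$ and put $\mu=1-c_0|\mathcal E|^{-5}$. The spaces attached to $G^k$ have dimension at most $C^k$, with $C$ computable from $G$. Since $K$ is computable and $K(n)=n^{o(1)}$, we can find $k$ with
$$28\,\mu^{k/12}\max_{n\le C^k}K(n)<1.$$
Put $L=|\mathcal X|^k$. Run the algorithm on the finitely many spaces $X(G^k,t,s)$ with $(t,s)$ rounded. Their unit balls have computable semialgebraic descriptions.

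If the machine halts, Propositions 4 and 3(ii) show that one of the outputs is at most $L$. If it does not halt, Proposition 4, Lemma 2 and Proposition 3(i) show that every output exceeds $L$. This decides the halting problem, which is impossible. ∎

**Remark:** Since $\gamma(X)\le n^{1/2}$, the spaces of Theorem 2 also satisfy $\gamma_B(X)\ge\gamma(X)^{1+2c}$. The proof gives no useful numerical value for $c$. It also bounds $\gamma(X)$ only by a power of the dimension, so the following question is not settled here.

**Problem:** Is there a sequence of finite dimensional spaces $X_n$ with $\sup_n\gamma(X_n)<\infty$ and $\gamma_B(X_n)\to\infty$?

## References

[B] Bhatia, R.: Matrix Analysis. Springer (1997).

[DS] Dinur, I., Steurer, D.: Analytical approach to parallel repetition. Proc. STOC (2014) 624–633.

[DSV] Dinur, I., Steurer, D., Vidick, T.: A parallel repetition theorem for entangled projection games. arXiv:1310.4113.

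[GH] Goldbring, I., Hart, B.: The universal theory of the hyperfinite II₁ factor is not computable. arXiv:2006.05629.

[H] Haagerup, U.: The Grothendieck inequality for bilinear forms on C\*-algebras. Adv. Math. 56 (1985) 93–116.

[HM] Haagerup, U., Musat, M.: On the best constants in noncommutative Khintchine-type inequalities. J. Funct. Anal. 250 (2007) 588–624.

[HP] Haagerup, U., Pisier, G.: Bounded linear operators between C\*-algebras. Duke Math. J. 71 (1993) 889–925.

[J] Junge, M.: Operator spaces and Araki–Woods factors: a quantum probabilistic approach. Int. Math. Res. Pap. (2006).

[JMST] Johnson, W.B., Maurey, B., Schechtman, G., Tzafriri, L.: Symmetric structures in Banach spaces. Mem. Amer. Math. Soc. 217 (1979).

[JNVWY] Ji, Z., Natarajan, A., Vidick, T., Wright, J., Yuen, H.: MIP\* = RE. arXiv:2001.04383.

[JPX] Junge, M., Parcet, J., Xu, Q.: Rosenthal type inequalities for free chaos. Ann. Probab. 35 (2007) 1374–1437.

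[K] Kirchberg, E.: On non-semisplit extensions, tensor products and exactness of group C\*-algebras. Invent. Math. 112 (1993) 449–489.

[KPS] Kim, S.-J., Paulsen, V., Schafhauser, C.: A synchronous game for binary constraint systems. J. Math. Phys. 59 (2018) 032201.

[P] Pisier, G.: Remarks on complemented subspaces of von Neumann algebras. Proc. Roy. Soc. Edinburgh Sect. A 121 (1992) 1–4.

[R] Rosenthal, H.P.: On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. Israel J. Math. 8 (1970) 273–303.

[V] Voiculescu, D.: A strengthened asymptotic freeness result for random matrices with applications to free entropy. Int. Math. Res. Not. (1998) 41–63.
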